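\documentclass[11pt,letterpaper,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}{Condition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\qq}{\boldsymbol{q}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\dmin}{d_{\min}}

\title{The Supermarket Model on Graphs: A Proof by Contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider queues at the vertices of a graph, where each task joins the shortest of $d$ queues: the one at which it arrives and those of $d-1$ random neighbors. Budhiraja, Mukherjee and Wu proved that if the degrees diverge and are asymptotically balanced, the occupancy process has the same deterministic limit as on a clique. We give a short proof of this theorem. Deleting and inserting a few tasks makes the queues exactly independent. Since shortest-queue routing never increases the $\ell_1$ distance between two configurations, the total error is at most the number of these corrections, and that number is estimated under a product measure. The coupling error is linear in time, and the degree conditions need only hold on average. As a consequence, the limit holds for almost every sequence of Erd\H{o}s--R\'enyi graphs with diverging mean degree, without the logarithmic growth assumed in the original work.
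\end{abstract}

\section{Introduction}

\paragraph{Background and motivation.}
We study load balancing among $N$ servers placed at the vertices of a graph $G_N$. Each vertex receives a Poisson stream of tasks. A task inspects its own vertex and $d-1$ random neighbors, and joins the shortest of these queues. On a clique this is the JSQ($d$) policy, and the fractions of queues of each length converge to the solution of a system of ordinary differential equations (ODE) \cite{Mit,VDK}. On a general graph these fractions do not form a Markov process, so the classical argument is unavailable. Budhiraja, Mukherjee and Wu \cite[Theorem~2.1]{BMW} showed that the limit is nevertheless unchanged, provided the degrees diverge and are balanced in the sense of Condition~\ref{cond:max} below. Our purpose is to give a simpler proof of their theorem.

\paragraph{Related work.}
We know of three methods that yield this theorem or close variants of it. The proof in \cite{BMW} follows Sznitman \cite{Szn}. The system and a family of independent McKean--Vlasov processes are driven by the same Poisson measures. Their distance is controlled by Doob's inequality, a Lipschitz estimate for the routing rates, a variance bound obtained by counting tuples, and Gronwall's lemma. Keliger and Horv\'ath \cite{KH} use this scheme for finite-state processes on hypergraphs. Second, Rutten and Mukherjee \cite{RM2} treat a bipartite model by applying martingale estimates and Gronwall's lemma to the occupancies of all neighborhoods. They obtain an $\ell_2$ bound, and also determine the steady-state limit. Third, Keliger and R\'ath \cite{KR} trace dependence backward in time and compare it with a branching structure. For finite state spaces this gives an error of order $1/\text{degree}$ in the marginals, which is sharper in the degree than our bound. All three methods must track how dependence spreads through the graph, and their constants grow at least exponentially in time.

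Our ingredients also have precedents. The contraction property is due to Luczak and McDiarmid \cite[Lemma~2.3]{LM}, who used it for mixing and concentration on the clique. Bounding the distance between two systems by a count of disagreeing decisions is an idea of Mukherjee, Borst, van Leeuwaarden and Whiting \cite{MBLW}. They compare queues ranked by length, and the extension to graphs in \cite{RM1} assumes an expansion property. The comparison with independent queues comes from \cite{BMW,Szn}, and our variance bound is a short form of \cite[Lemma~3.1]{BMW}; see also \cite{KH}. We prove every ingredient that we use.

\paragraph{Main contributions.}
The new step is a coupling in which errors do not have to be tracked at all. We run a second copy $Y$ of the system $X$, with the same arrivals and services. In $Y$ we delete and insert just enough tasks to make the queues independent. The two copies may then route many tasks differently, but by contraction this costs nothing. Thus
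\[
\sup_{t\le T}\|X(t)-Y(t)\|_1\le\text{number of deletions and insertions up to time }T.
\]
The right side is determined by the corrected copy, whose queues are independent, so one mean and one variance suffice to bound it.

In particular, we never compare the routing rates of the interacting system with anything. This removes the Lipschitz estimate, the martingale inequalities and the Gronwall argument from the proof of the occupancy limit. The estimate is already in $\ell_1$, so no tail bound for the interacting system is needed. The independent queues are built from the ODE, so there is no McKean--Vlasov equation to solve and no limit to identify.

The same coupling gives the results on tagged servers in \cite[Theorem~2.2]{BMW}, now in total variation; only there do we apply Gronwall's lemma to the system. It also gives the annealed and quenched occupancy limits on Erd\H{o}s--R\'enyi graphs, the latter under a weaker hypothesis than in \cite[Theorem~2.4]{BMW}. We do not revisit the annealed estimates for tagged servers in \cite[Theorem~2.3]{BMW}.

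\paragraph{Organization of the paper.}
Section~\ref{sec:main} states the results, first for deterministic and then for random graphs. Section~\ref{sec:proofs} proves them in the same order, and Section~\ref{sec:conc} concludes.

\paragraph{Notation.}
Write $[N]=\{1,\dots,N\}$ and $\N_0=\{0,1,\dots\}$. In the graph under discussion, $v\sim i$ means that $v$ and $i$ are adjacent, $D_v$ is the degree of $v$, and $\dmin$ is the minimum degree. Let $S$ be the set of summable sequences $1=q_0\ge q_1\ge\dots\ge0$, with the $\ell_1$ distance. For $x\in\N_0^n$, define $Q(x)\in S$ by $Q_k(x)=\frac1n|\{i:x_i\ge k\}|$. Since $\sum_k|\mathbf 1_{\{a\ge k\}}-\mathbf 1_{\{b\ge k\}}|=|a-b|$ for $a,b\in\N_0$,
\begin{equation}\label{eq:Q}
\|Q(x)-Q(y)\|_1\le \tfrac1n\|x-y\|_1 .
\end{equation}

\section{Model description and main results}\label{sec:main}

Fix $\lambda>0$ and an integer $d\ge2$, and let $G_N$ be a simple graph on $[N]$. Each vertex holds a queue with independent exponential service times of mean one, and receives an independent Poisson stream of tasks of rate $\lambda$. A task arriving at $v$ draws a \emph{sample}, consisting of $v$ and a uniformly random set of $d-1$ neighbors of $v$. It joins the shortest queue in the sample, with ties broken uniformly. If $D_v<d-1$, the task is instead placed by an arbitrary rule depending on the graph and the current queue lengths.

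Let $X^N(t)\in\N_0^N$ be the vector of queue lengths, and let $\qq^N(t)=Q(X^N(t))$ be the \emph{occupancy process}. Throughout, the $X^N_i(0)$ are iid with $\PP(X_i^N(0)\ge k)=q_k^\infty$ for a fixed $\qq^\infty\in S$. The limit $\qq(\cdot)$ is the solution in $S$ of
\begin{equation}\label{eq:ode}
q_k'=\lambda\,(q_{k-1}^d-q_k^d)-(q_k-q_{k+1}),\quad k\ge1,\qquad \qq(0)=\qq^\infty .
\end{equation}
Let $Z$ be the birth--death chain on $\N_0$, started from the law of $X_1^N(0)$, that at time $t$ jumps from $k$ to $k-1$ at rate $\mathbf 1_{\{k>0\}}$ and from $k$ to $k+1$ at rate $\lambda c_t(k)$, where
\begin{equation}\label{eq:c}
c_t(k)=\int_0^1 d\,\bigl[q_{k+1}(t)+u\,(q_k(t)-q_{k+1}(t))\bigr]^{d-1}\,\dif u\ \in[0,d].
\end{equation}
Lemma~\ref{lem:limit} below shows that \eqref{eq:ode} is well posed and that $\PP(Z(t)\ge k)=q_k(t)$.

\subsection{Limits for deterministic graph sequences}

The following is the hypothesis of \cite[Theorems~2.1 and~2.2]{BMW}.

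\begin{condition}[Balanced diverging degrees]\label{cond:max}
As $N\to\infty$,
\[
\dmin(G_N)\to\infty\qquad\text{and}\qquad
\varepsilon_N:=\max_{i\in[N]}\Bigl|\sum_{v\sim i}\frac1{D_v}-1\Bigr|\to0 .
\]
\end{condition}

It holds, for example, if $\dmin\to\infty$ and the ratio of the largest to the smallest degree in a connected component tends to one, uniformly over components.

\begin{theorem}[Occupancy limit]\label{th:main}
Under Condition~\ref{cond:max}, for every $T<\infty$,
\begin{equation}\label{eq:main}
\lim_{N\to\infty}\E\sup_{t\le T}\|\qq^N(t)-\qq(t)\|_1=0 .
\end{equation}
In particular, $\qq^N$ converges weakly to $\qq$ in the Skorokhod $J_1$ topology on $S$-valued paths on $[0,T]$.
\end{theorem}

\begin{remark}
Whenever $\dmin\ge d-1$, the proof bounds the expectation in \eqref{eq:main} by
\[
\lambda T\Bigl(d\,\varepsilon_N+\frac{d^2(1+\varepsilon_N)}{\sqrt{\dmin}}\Bigr)+\delta_N(T),
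\]
where $\delta_N(T)$ is the sampling error of $N$ independent copies of $Z$ and does not depend on the graph. The proof applies unchanged to directed graphs, with $v\sim i$ read as $v\to i$ and with out-degrees in place of degrees.
\end{remark}

\begin{theorem}[Tagged servers]\label{th:tag}
Assume Condition~\ref{cond:max} and fix $T<\infty$.
\begin{enumerate}[\normalfont(i)]
\item For distinct $i_1,\dots,i_m$, the law of $(X^N_{i_1},\dots,X^N_{i_m})$ on $[0,T]$ converges in total variation to that of $m$ independent copies of $Z$.
\item For each $i$, let $\mu_t^{i,N}$ be the empirical distribution of the queue lengths at $i$ and its neighbors at time $t$, and let $\mu_t$ be the law of $Z(t)$. Then $\E\sup_{t\le T}\|\mu^{i,N}_t-\mu_t\|_{\mathrm{TV}}\to0$.
\end{enumerate}
\end{theorem}

The interpretation of $c_t$ in Step~3 of Section~\ref{ssec:det} shows that $Z$ is the McKean--Vlasov process of \cite[Theorem~2.2]{BMW}.

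\subsection{Limits for random graph sequences}

For the occupancy limit, the maximum and minimum in Condition~\ref{cond:max} can be replaced by averages.

\begin{condition}[Balance on average]\label{cond:avg}
As $N\to\infty$,
\[
\frac1N\sum_{i}\frac1{D_i+1}\to0\qquad\text{and}\qquad\frac1N\sum_i\Bigl|\sum_{v\sim i}\frac1{D_v}-1\Bigr|\to0 .
\]
\end{condition}

\begin{theorem}[Quenched and annealed limits]\label{th:er}
\leavevmode
\begin{enumerate}[\normalfont(i)]
\item The convergence \eqref{eq:main} holds under Condition~\ref{cond:avg}.
\item Let $G_N$ be Erd\H{o}s--R\'enyi graphs with edge probability $p_N$, independent of the initial queue lengths, arrivals and services. If $Np_N\to\infty$, then \eqref{eq:main} holds for almost every realization of $(G_N)$, and also when the expectation is taken over the graph.
\item If moreover $Np_N/\ln N\to\infty$, the conclusions of Theorem~\ref{th:tag} hold for almost every realization.
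\end{enumerate}
\end{theorem}

Part (iii) is from \cite[Theorem~2.4]{BMW}, where the quenched statement in (ii) is also proved under $Np_N/\ln N\to\infty$.

\section{Proofs}\label{sec:proofs}

\subsection{Proofs for deterministic graph sequences}\label{ssec:det}

We construct the corrected copy $Y$, bound its distance from $X=X^N$ by the number of corrections, and estimate that number. By Condition~\ref{cond:max} we may assume $\dmin\ge d-1$.

To break ties, let each task carry independent uniform \emph{marks} $\theta_i\in(0,1)$, one for each vertex $i$ in its sample. In state $x$, the task joins the sampled queue with the smallest $x_i+\theta_i$. A \emph{service event} at $i$ occurs at rate one and replaces $x_i$ by $(x_i-1)^+$. We need two lemmas, whose proofs close this subsection.

\begin{lemma}[Contraction, after \cite{LM}]\label{lem:contr}
Applying the same service event, or an arrival with the same sample and marks, to two states $x,y\in\N_0^N$ does not increase $\|x-y\|_1$.
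\end{lemma}

\begin{lemma}[Independent queues]\label{lem:limit}
Equation \eqref{eq:ode} has a unique continuous $S$-valued solution, and $\PP(Z(t)\ge k)=q_k(t)$. If $Z_1,Z_2,\dots$ are independent copies of $Z$, then
\[
\delta_n(T):=\E\sup_{t\le T}\|Q(Z_1(t),\dots,Z_n(t))-\qq(t)\|_1\to0\qquad\text{as }n\to\infty .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For a set $A$ of $d$ vertices, let $\lambda w_A$ be the rate of arrivals with sample $A$. For $i\ne j$ put
\[
\rho_i=\sum_{A\ni i}w_A,\qquad w_{ij}=\sum_{A\ni i,j}w_A,\qquad \eta_i=|\rho_i-d|+\Bigl(\sum_{j\ne i}w_{ij}^2\Bigr)^{1/2}.
\]
Let $b_{i,A}(y)$ be the probability that a task with sample $A$ joins queue $i$ in state $y$. Tasks then join queue $i$ at rate $\lambda C_i(y)$, where
\[
C_i(y)=\sum_{A\ni i}w_A\,b_{i,A}(y).
\]

\emph{Step 1: Making the queues independent.}
Start from $Y(0)=X(0)$, and give $X$ and $Y$ the same service events and the same arrivals, samples and marks. Each system routes a task according to its own state. In $Y$ alone, when it is in state $y$ at time $t$, make the following \emph{corrections at $i$}:
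\begin{itemize}
\item delete a task that is routed to $i$ with probability $\bigl(1-c_t(y_i)/C_i(y)\bigr)^+$;
\item insert an extra task at $i$ at rate $\lambda\bigl(c_t(y_i)-C_i(y)\bigr)^+$.
\end{itemize}
This defines a Markov chain $(X,Y)$ with bounded rates. Whatever the state of $X$, the coordinate $Y_i$ increases at rate
\[
\lambda\min\{C_i(y),c_t(y_i)\}+\lambda\bigl(c_t(y_i)-C_i(y)\bigr)^+=\lambda c_t(y_i),
\]
and decreases at rate $\mathbf 1_{\{y_i>0\}}$. No two coordinates of $Y$ jump together. These are the transition rates of $N$ independent copies of $Z$, and the initial laws agree. Hence \emph{$Y_1,\dots,Y_N$ are independent copies of $Z$}. Corrections at $i$ occur at rate $\lambda|C_i(y)-c_t(y_i)|$.

\emph{Step 2: Only corrections increase the distance.}
Regard a deletion as a common arrival followed by the removal of that task from $Y$. By Lemma~\ref{lem:contr}, common events do not increase $\|X-Y\|_1$, and each correction increases it by at most one. Therefore
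\begin{equation}\label{eq:count}
\E\sup_{t\le T}\|X(t)-Y(t)\|_1\le\lambda\sum_i\int_0^T\E\bigl|C_i(Y(t))-c_t(Y_i(t))\bigr|\,\dif t .
\end{equation}

\emph{Step 3: Corrections are rare.}
Fix $t$ and $i$, and condition on $Y_i(t)=k$. Given $\theta_i$, each other sampled queue loses to $i$ independently, with probability $q_{k+1}(t)+(1-\theta_i)(q_k(t)-q_{k+1}(t))$. By \eqref{eq:c}, each $b_{i,A}(Y(t))$ with $A\ni i$ thus has conditional mean $c_t(k)/d$. So $C_i(Y(t))$ has conditional mean $\rho_ic_t(k)/d$, which is within $|\rho_i-d|$ of $c_t(k)$.

The variables $b_{i,A}(Y(t))$ and $b_{i,B}(Y(t))$ lie in $[0,1]$, and are conditionally independent unless $A$ and $B$ share a vertex $j\ne i$. So the conditional variance of $C_i(Y(t))$ is at most
\[
\sum_{j\ne i}\ \sum_{A\ni i,j}\ \sum_{B\ni i,j}w_Aw_B=\sum_{j\ne i}w_{ij}^2 .
\]
Together, these two bounds give
\begin{equation}\label{eq:rare}
\E\bigl|C_i(Y(t))-c_t(Y_i(t))\bigr|\le\eta_i .
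\end{equation}
Combining \eqref{eq:Q}, \eqref{eq:count} and \eqref{eq:rare}, we obtain
\begin{equation}\label{eq:bound}
\E\sup_{t\le T}\|\qq^N(t)-\qq(t)\|_1\le\frac{\lambda T}N\sum_i\eta_i+\delta_N(T).
\end{equation}

\emph{Step 4: The degree condition.}
A task arriving at $v$ samples $j\ne v$ with probability $a_{vj}=\mathbf 1_{\{v\sim j\}}(d-1)/D_v$; set $a_{vv}=0$. Since neighbors are drawn without replacement, it samples two given neighbors $i,j$ with probability at most $a_{vi}a_{vj}$. Sorting tasks by their vertex of arrival gives
\begin{equation}\label{eq:w}
\rho_i=1+\sum_va_{vi},\qquad w_{ij}\le a_{ij}+a_{ji}+\sum_va_{vi}a_{vj}.
\end{equation}
Hence $|\rho_i-d|\le(d-1)\varepsilon_N$ and $w_{ij}\le(\rho_i+1)(d-1)/\dmin$. Since $\sum_{j\ne i}w_{ij}=(d-1)\rho_i$, it follows that
\begin{equation}\label{eq:eta}
\max_i\eta_i\le d\,\varepsilon_N+\frac{d^2(1+\varepsilon_N)}{\sqrt{\dmin}}\longrightarrow0 .
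\end{equation}
Now \eqref{eq:bound} and Lemma~\ref{lem:limit} give \eqref{eq:main}. The $J_1$ convergence follows because the uniform distance dominates the Skorokhod distance.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:tag}]
In the same coupling, let $\tau_i$ be the first time at which $X_i\ne Y_i$, and let $u_i(t)=\PP(\tau_i\le t)$. At time $\tau_i$, either there is a correction at $i$, or a task arrives whose sample contains $i$ and some $j$ with $\tau_j<\tau_i$. Counting these events and using \eqref{eq:rare},
\[
u_i(t)\le\lambda t\,\eta_i+\lambda\int_0^t\sum_{j\ne i}w_{ij}\,u_j(s)\,\dif s .
\]
The sums $\sum_{j\ne i}w_{ij}=(d-1)\rho_i$ are uniformly bounded, so Gronwall's lemma and \eqref{eq:eta} give $\max_iu_i(T)\to0$. The total variation distance in (i) is at most $m\max_ju_j(T)$. In (ii), replacing $X$ by $Y$ changes the empirical distribution by at most the fraction of vertices $j$ in the closed neighborhood with $\tau_j\le T$. The expectation in (ii) is therefore at most $\max_ju_j(T)+\delta_{D_i+1}(T)$, which tends to zero.
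\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:contr}]
The claim is clear for a service event, and for a task that joins the same queue in both states. Suppose the task joins $i$ in $x$ and $j\ne i$ in $y$. Then $x_i+\theta_i<x_j+\theta_j$ and $y_j+\theta_j<y_i+\theta_i$, and adding gives $x_i-y_i<x_j-y_j$. So $x_i<y_i$ or $y_j<x_j$. In either case one of the two increments reduces the distance by one, and the other raises it by at most one.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:limit}]
Extend $u\mapsto u^d$ from $[0,1]$ to a $C^1$ function $\phi$ on $\mathbb R$ that is affine on each side of $[0,1]$, so that $0\le\phi'\le d$. Use $\phi(u)$ for $u^d$ in \eqref{eq:ode} and $\phi'(u)$ for $du^{d-1}$ in \eqref{eq:c}. The right side of \eqref{eq:ode} is then Lipschitz on $\ell_1$, so there is a unique global solution in $\ell_1$. Put $\mu_t(k)=q_k(t)-q_{k+1}(t)$. By \eqref{eq:c}, $c_t(k)\mu_t(k)=\phi(q_k(t))-\phi(q_{k+1}(t))$, so the ODE reads
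\[
q_k'(t)=\lambda c_t(k-1)\,\mu_t(k-1)-\mu_t(k),\qquad k\ge1 .
\]
Taking differences in $k$, with $q_0'=0$, shows that $\mu_t$ solves the forward equation of $Z$. The rates are bounded, so that equation has only one solution in $\ell_1$, and $\mu_t$ is the law of $Z(t)$. Thus $q_k(t)=\PP(Z(t)\ge k)$ and $\qq(t)\in S$, where the modified and original equations agree.

Write $\bar\qq^n(t)=Q(Z_1(t),\dots,Z_n(t))$. For fixed $t$ we have $\E|\bar q^n_k(t)-q_k(t)|\le\min\{n^{-1/2},2q_k(t)\}$, so $\E\|\bar\qq^n(t)-\qq(t)\|_1\to0$ by dominated convergence. Divide $[0,T]$ into $m$ intervals of length $h=T/m$, and let $K=1+\lambda d$. Each jump moves $\bar\qq^n$ by $1/n$, and the number of jumps in an interval is stochastically at most Poisson with mean $nKh$. Hence the largest displacement of $\bar\qq^n$ within an interval has mean at most $Kh+m\sqrt{Kh/n}$, and $\qq=\E\bar\qq^n$ moves by at most $Kh$ within each interval. So $\limsup_n\delta_n(T)\le2Kh$, and we let $m\to\infty$.
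\end{proof}

\subsection{Proofs for random graph sequences}

\begin{proof}[Proof of Theorem~\ref{th:er}]
(i) Let $L$ be the set of vertices of degree less than $d-1$. By Condition~\ref{cond:avg}, $|L|=o(N)$. Define $w_A$, and hence $\rho_i,w_{ij},\eta_i,C_i$, using only arrivals outside $L$, and set $a_{vj}=0$ for $v\in L$. Give the tasks arriving in $L$ to $X$ alone. Each adds at most one to $\|X-Y\|_1$, and Steps 1--3 are otherwise unchanged. So \eqref{eq:bound} holds with the extra term $\lambda T|L|/N$, and it remains to show that $\sum_i\eta_i=o(N)$.

Discarding the arrivals at one vertex lowers $\sum_i\bigl(1+(d-1)\sum_{v\sim i}1/D_v\bigr)$ by at most $d$, and lowers each summand weakly. Thus
\[
\sum_i|\rho_i-d|\le d\,|L|+(d-1)\sum_i\Bigl|\sum_{v\sim i}\frac1{D_v}-1\Bigr|=o(N).
\]
The bound on $w_{ij}$ in \eqref{eq:w} still holds. Apply the triangle inequality in $\ell_2$ to it, then use $\sum_ia_{vi}\le d-1$ and the Cauchy--Schwarz inequality:
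\[
\sum_i\Bigl(\sum_{j\ne i}w_{ij}^2\Bigr)^{1/2}\le\sum_i\|a_{\cdot i}\|_2+d\sum_v\|a_{v\cdot}\|_2\le(d+1)\Bigl(N\sum_{v,j}a_{vj}^2\Bigr)^{1/2}.
\]
This is $o(N)$, because $\sum_{v,j}a_{vj}^2=(d-1)^2\sum_{v\notin L}1/D_v=o(N)$.

(ii) Let $\bar D=(N-1)p_N$ and $\Gamma_N=\frac1N\sum_v|D_v/\bar D-1|$. We have
\[
\frac1{D_i+1}\le\frac2{\bar D}+2\Bigl|\frac{D_i}{\bar D}-1\Bigr|,\qquad
\Bigl|\sum_{v\sim i}\frac1{D_v}-1\Bigr|\le\sum_{v\sim i}\Bigl|\frac1{D_v}-\frac1{\bar D}\Bigr|+\Bigl|\frac{D_i}{\bar D}-1\Bigr| .
\]
Averaging over $i$ bounds the two quantities in Condition~\ref{cond:avg} by $2/\bar D+2\Gamma_N$ and $2\Gamma_N$. So it suffices to show that $\Gamma_N\to0$ almost surely, which we do by a standard union bound over signs. With $\xi_{uv}$ the edge indicators,
\[
N\bar D\,\Gamma_N=\max_{s\in\{-1,1\}^N}W_s,\qquad W_s=\sum_{u<v}(s_u+s_v)(\xi_{uv}-p_N).
\]
For $|r|\le1$,
\begin{equation}\label{eq:mgf}
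\E e^{r(\xi_{uv}-p_N)}\le e^{p_N(e^r-1-r)}\le e^{p_Nr^2}.
\end{equation}
Once $\bar D\ge4$, this gives $\E\exp(W_s/\sqrt{\bar D})\le e^{2N}$, and hence $\PP(\Gamma_N>3/\sqrt{\bar D})\le2^Ne^{-N}$. The Borel--Cantelli lemma and part (i) yield the quenched statement. The expectation in \eqref{eq:main} is bounded uniformly over graphs, since $\|\qq^N\|_1$ grows only through arrivals. The annealed statement therefore follows by bounded convergence.

(iii) We argue as in \cite{BMW}. For $\gamma\in(0,1)$, \eqref{eq:mgf} gives $\PP(\max_i|D_i/\bar D-1|>\gamma)\le2Ne^{-\gamma^2\bar D/4}$, which is summable in $N$. So $\max_i|D_i/\bar D-1|\to0$ almost surely, and Condition~\ref{cond:max} holds almost surely.
\end{proof}

\section{Conclusion}\label{sec:conc}

The occupancy limit for JSQ($d$) on graphs follows from two facts: few corrections are needed to make the queues independent, and shortest-queue routing does not amplify them. The graph enters only through the rates $\rho_i$ and $w_{ij}$ at which single servers and pairs of servers are sampled. The estimate \eqref{eq:bound} therefore applies to any state-independent way of drawing samples of size $d$. Unlike the general methods of \cite{KH,KR}, the argument needs a routing rule that is a contraction. We have also not used the fact that service at an empty queue can strictly reduce the distance between the two systems. It would be interesting to exploit this for $\lambda<1$ and sharpen the steady-state bounds of \cite{RM2}.

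\end{document}
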